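\documentclass[11pt,titlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\Dr}[1]{{}^{#1}_{[1]}D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{The $\sqrt{\alpha_s}$ Law for Color Correlations in Double Parton Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of perturbative color correlations in Double Parton
Scattering (DPS) at a large hard scale. The leading logarithmic non-singlet
$1\to2$ distribution is found in closed form. After integration over the
splitting scale, the Sudakov factor of a channel with Casimir $C_R$ leaves the
factor $\sqrt{\as/(8C_R)}$. The same law holds for the $1+2$ cross section, with
kernels of any order. This cross section contains a series in half-integer
powers of $\as$ that does not depend on how DPS is separated from single
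scattering. For two identical colorless spin-0 particles produced at equal
rapidity, Bose symmetry gives a sum rule that ties the octet and 27-plet terms
to the singlet one, whatever the structure of the hadron.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Double parton scattering (DPS) has been discussed since the 1980s
\cite{PT,Mekhfi}. It now has a pQCD formulation in terms of two particle
generalized parton distributions (${}_2$GPD) or their position space
counterparts \cite{BDFS,DOS,MW,DGS,BDK}. The two partons of a hadron are either
intrinsic or come from a perturbative $1\to2$ splitting. The cross section
therefore has $2+2$, $1+2$ and $1+1$ parts.

Color correlations between the two partons were long neglected because they
carry a Sudakov factor \cite{MA,MW}. Blok and Mehl \cite{BM} observed that for a
$1\to2$ process this factor only builds up between the splitting scale $k$ and
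the hard scale $Q$. They evaluated the non-singlet ${}_2$GPD numerically in the
leading logarithmic approximation (LLA) and found 1--10\% of the singlet one,
with no decrease at large $Q$. They took the intrinsic partons to be color
uncorrelated, so the effect dropped out of the $1+2$ cross section.

The color dependent splitting and evolution kernels are now known at two loops
\cite{DGP,DFV}. The most complete studies are those of Diehl, Fabry and Pl\"o\ss l
\cite{DFP} and of Diehl and Pl\"o\ss l \cite{DP}. They resum the Sudakov
logarithms at a fixed distance between the partons and integrate over this
distance numerically, with a model for the intrinsic part. To our knowledge
three questions have remained open. What is the law of the $Q$ dependence? Is the
color correlated $1+2$ term, which comes from large $k$, independent of the
cutoff that separates DPS from single scattering? And must the intrinsic
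partons be color correlated at all?

In this paper we obtain the following answers.
\begin{enumerate}
\item The LLA distribution of \cite{BM} is an incomplete gamma function in
Mellin space, for all parton types, representations and hard scales,
Eq.~(\ref{closed}). At large $Q$ it equals $\sqrt{\as/(8C_R)}$ times the
unevolved splitting term, where $C_R$ is the Casimir of the color channel. Its
ratio to the singlet distribution does tend to zero.
\item The color correlated $1+2$ cross section is an asymptotic series in
$\sqrt{\as}$, whose first three terms are given in Eq.~(\ref{main}). All
half-integer terms are cutoff independent. In the usual logarithmic counting,
color correlations thus enter before the next to leading order (NLO) corrections
to singlet DPS.
\item For two identical colorless spin-0 particles at equal rapidity, the octet
and 27-plet terms obey the model independent sum rule (\ref{sumrule}). If parton
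densities are positive, the 27-plet term is negative and bounded away from zero,
Eq.~(\ref{bound}).
\end{enumerate}

Several ingredients come from earlier work. Half-integer powers of $\as$ from an
integrated Sudakov factor are known in jet physics as Sudakov safety
\cite{LT,LMT}. Gaunt \cite{Gaunt} showed that below the splitting scale the
intrinsic pair evolves as a twist-four distribution, with no Sudakov
suppression. Quantum statistics in two-parton distributions was studied in high
energy approaches in \cite{KR,GL}, and a link between the color and helicity
symmetries of small $x$ gluons was found in \cite{BHSU}. Positivity bounds in
color space were given in \cite{KM}. Those bounds alone allow all color
correlations to vanish.

Section \ref{sec:form} derives the three results, Section \ref{sec:num}
evaluates the formulas, and Section \ref{sec:concl} concludes. Appendix
\ref{app:laplace} expands the integral over the splitting scale, Appendix
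\ref{app:evol} controls the evolution near $z=1$, and Appendix \ref{app:color}
contains the color algebra.

\section{pQCD Formalism}\label{sec:form}

We first solve the problem in the LLA formalism of \cite{BM}. We then pass to
the cross section in the formalism of \cite{DGS,BDK,DFP}, which admits higher
orders. Finally we constrain the one unknown matrix element in the result.

\subsection{Color Non-Singlet Evolution}

Let $R$ be the $SU(3)$ representation formed by a parton in the amplitude and
its partner in the conjugate amplitude. The Casimirs are $C_1=0$, $C_8=3$,
$C_{10}=6$ and $C_{27}=8$. We write
\begin{equation}
a_\mu=\frac{\as(\mu^2)}{2\pi},\qquad L_\mu=\ln\frac{\mu^2}{\Lambda^2},\qquad
b=\frac{11}{2}-\frac{n_f}{3},
\end{equation}
so that $a_\mu=1/(bL_\mu)$ at one loop. The number of flavors $n_f$ is fixed.

In the LLA, a ladder that runs from $\mu=k$ to $\mu=Q$ obeys
\begin{equation}
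\frac{\partial\,{}^R\!D}{\partial\ln\mu^2}
=a_\mu\Big[{}^R\!P^{(0)}\otimes\;-\;C_R\ln\frac{Q^2}{\mu^2}\Big]{}^R\!D .
\end{equation}
Here ${}^R\!P^{(0)}$ is the matrix of one-loop DGLAP kernels. Its real emission
terms carry the color factors of the channel $R$, and its $\delta(1-z)$ terms are
the singlet ones \cite{DOS,BM}. Let $\gamma_R(j)$ be its Mellin transform. The
fundamental solution is
\begin{equation}
{}^R\!D(j;k,Q)=S_R(k,Q)\Big(\frac{L_Q}{L_k}\Big)^{\gamma_R(j)/b},\qquad
\ln S_R=-\frac{C_R}{b}\Big[L_Q\ln\frac{L_Q}{L_k}-L_Q+L_k\Big].
\label{ladder}
\end{equation}
$S_R$ is the universal form factor of \cite{BM}. All single logarithms are kept
in $\gamma_R$.

\subsection{The $1\to2$ Distribution in Closed Form}

Let ${}^RV(z)$ be the one-loop vertex that maps a parent parton to a pair in the
channel $R$. We normalize its singlet component to the usual real emission
kernel. For $g\to gg$,
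\begin{equation}
{}^RV=c_R\,P_{gg}(z),\qquad c_R=1-\frac{C_R}{6}.
\label{cR}
\end{equation}
Take moments with the weight $x_1^{j_1-1}x_2^{j_2-1}$, where
$\operatorname{Re}j_{1,2}>1$. Put $j=j_1+j_2-1$ and
$V_R=\int_0^1dz\,z^{j_1-1}(1-z)^{j_2-1}\,{}^RV(z)$. For $Q_1\le Q_2$ the $1\to2$
part of the ${}_2$GPD \cite{BM} reads
\begin{equation}
\Dr{R}=\int_{Q_0^2}^{Q_1^2}\frac{dk^2}{k^2}\,a_k
\big[{}^R\!D(j_1;k,Q_1)\otimes{}^R\!D(j_2;k,Q_2)\big]V_R\,G(j;k).
\label{gpd}
\end{equation}
$G$ is the vector of single parton distributions. In this subsection $\otimes$
is the tensor product in parton type.

For $R\ne1$ define
\begin{equation}
t=\frac{L_k}{L_{Q_1}},\qquad t_0=\frac{L_{Q_0}}{L_{Q_1}},\qquad
\lambda=\frac{2C_RL_{Q_1}}{b},\qquad
\omega=\frac{C_R}{b}\ln\frac{Q_2^2}{Q_1^2}.
\end{equation}
Then $a_k\,dk^2/k^2=dt/(bt)$ and $G(j;k)=t^{\gamma_1(j)/b}G(j;Q_1)$. Equation
(\ref{ladder}) gives
\begin{equation}
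S_R(k,Q_1)\,S_R(k,Q_2)=S_R(Q_1,Q_2)\;t^{\lambda+\omega}e^{\lambda(1-t)} .
\end{equation}
The remaining $t$ dependence is $t^{-\mathcal A}V_R$, where $\mathcal A$ is the
linear map
\begin{equation}
b\,\mathcal AV=\big[\gamma_R(j_1)\otimes1+1\otimes\gamma_R(j_2)\big]V-V\gamma_1(j).
\end{equation}
Therefore, exactly,
\begin{equation}
\Dr{R}=\frac1b\big[1\otimes{}^R\!D(j_2;Q_1,Q_2)\big]
\big[I(\lambda,\mathcal A-\omega)V_R\big]G(j;Q_1),
\label{closed}
\end{equation}
\begin{equation}
I(\lambda,p)=\int_{t_0}^1dt\;t^{\lambda-p-1}e^{\lambda(1-t)}
=e^\lambda\lambda^{p-\lambda}
\big[\Gamma(\lambda-p,\lambda t_0)-\Gamma(\lambda-p,\lambda)\big].
\end{equation}
The function $I$ is entire in $p$, so it is defined for a matrix argument.
Equation (\ref{closed}) includes quark--gluon mixing and needs no regularization
when a color factor is negative.

For bounded $p$, fixed $Q_0$ and large $\lambda$, Appendix \ref{app:laplace} gives
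\begin{equation}
I(\lambda,p)=\sqrt{\frac{\pi}{2\lambda}}\Big[1+\frac{6p^2+6p+1}{12\lambda}\Big]
+\frac{3p+1}{3\lambda}+O(\lambda^{-2}).
\label{Iexp}
\end{equation}
The leading term does not depend on $p$. For $Q_1=Q$ and fixed $Q_2/Q_1$ we get
\begin{equation}
\Dr{R}=\bigg[\sqrt{\frac{\as(Q^2)}{8C_R}}\;V_R+O(\as)\bigg]G(j;Q).
\label{law}
\end{equation}
We draw four consequences.
\begin{itemize}
\item \emph{Ratios of channels.} For two gluons, (\ref{cR}) and (\ref{law}) give
$\Dr{8_s}/\Dr{8_a}\to1$ and $\Dr{27}/\Dr{8_a}\to-1/\sqrt6$.

\item \emph{The splitting scale.} Put $t=\exp(-u\sqrt{2/\lambda})$. The
normalized integrand tends to $(2/\sqrt\pi)\,e^{-u^2}du$, whose mean is
$u=1/\sqrt\pi$. The typical splitting scale therefore satisfies
\begin{equation}
\ln(Q/k_{\rm typ})\simeq(2C_R\as)^{-1/2}.
\label{ktyp}
\end{equation}

\item \emph{Widely separated scales.} Let $Q_1\to\infty$ at fixed
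$\delta=\sqrt{a_{Q_1}C_R}\,\ln(Q_2/Q_1)$. Then $\omega=\delta\sqrt{2\lambda}$ and
${}^R\!D(j_2;Q_1,Q_2)\to e^{-2\delta^2}$, while the integrand tends to
$e^{-u^2-2\delta u}$. By dominated convergence the leading term of (\ref{law}) is
multiplied by $e^{-\delta^2}\erfc\delta$.

\item \emph{Comparison with the singlet.} For real $j_{1,2}>1$ and $G\ge0$,
\begin{equation}
\Dr{R}\big/\,\Dr{1}=O(\sqrt{\as}).
\end{equation}
Indeed, $t^{-\gamma_1/b}$ has strictly positive entries for $t<1$. The singlet
integrand is thus positive, and the interval $1/3\le t\le1/2$ alone contributes
at least a constant times $|G(j;Q)|$. The scan in \cite{BM} was made at fixed
collider energy, where $x$ changes with $Q$, so it probes a different limit.
\end{itemize}

\subsection{The $1+2$ Cross Section}\label{sec:xs}

Let $x_{1,2}$ and $x_{3,4}$ be the momentum fractions in the two hadrons, with
$Q_1^2=x_1x_3s$ and $Q_2^2=x_2x_4s$. We keep them fixed. From now on
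$Q^2=Q_1Q_2$, $a=a_Q$, and $\as$ is taken at $Q$. The label $R=8$ stands for the
sum of all octet channels.

We use the following results of \cite{DGS,BDK}, in the form collected in
Sections 2 and 3 of \cite{DFP}.
\begin{itemize}
\item The cross section is $\int d^2y\,H\,F\bar F$. Here $F$ and $\bar F$ are
the two-parton distributions at transverse distance $y$, and $H$ denotes
convolution with the hard cross sections. The rapidity parameters satisfy
$\zeta\bar\zeta=s^2$. With $k=2e^{-\gamma_E}/y$, the integral is restricted to
$k<\nu$, where $\nu\sim Q$ separates DPS from single scattering.
\item The distributions obey
\begin{equation}
\frac{\partial F}{\partial\ln\mu_1}
=\Big[2\,{}^R\!P\otimes_1-\gamma_J\ln\frac{x_1\sqrt\zeta}{\mu_1}\Big]F,\qquad
\frac{\partial F}{\partial\ln\sqrt\zeta}=JF,
\label{rge}
\end{equation}
and likewise for the second parton. The cusp term is
$\gamma_J=2C_Ra_\mu(1+Ka_\mu+\dots)$ with $K=67/6-\pi^2/2-5n_f/9$. At
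$\mu_1=\mu_2=k$ one has $J=O(a_k^2)$.
\item At small $y$, $\mu_{1,2}=k$ and $\zeta=k^2/(x_1x_2)$,
\begin{equation}
F^{\rm spl}=\frac{a_k}{\pi y^2}\,V\otimes G,\qquad F^{\rm int}=\mathcal C\otimes T .
\label{ope}
\end{equation}
$T$ is the twist-four distribution with four parton fields. The kernels $V$ and
$\mathcal C=1+O(a_k)$ are power series in $a_k$.
\end{itemize}
All kernels may be truncated at any fixed order. We denote by $\sigma^R$ the
term $F^{\rm spl}\bar F^{\rm int}$ in the channel $R$, differential in the $x_i$.
The mirror term is treated in the same way. As in \cite{BM,DFP}, we do not
consider interference between parton types or twist-four operators with fewer
parton fields.

Let $x_i'\ge x_i$ be the momentum fractions inside the convolutions, and put
$\rho_i=\ln(x_i'/x_i)$ and $\rho=\sum_i\rho_i$. Adding the four equations
(\ref{rge}), we find for $W=\pi y^2F^{\rm spl}\bar F^{\rm int}$
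\begin{equation}
\frac{\partial W}{\partial\ln\mu^2}
=\Big[a_\mu\mathcal L(a_\mu)-\gamma_J\ln\frac{Q^2}{\mu^2}\Big]W,\qquad
a_\mu\mathcal L=\sum_{i=1}^4{}^R\!P\otimes_i-\frac{\gamma_J}{2}\rho .
\end{equation}
With $\ell=\ln(Q^2/k^2)$, the rapidity equation gives the initial value
\begin{equation}
W\big|_{\mu=k}=a_k\,e^{J(\ell+\rho/2)}\varphi,\qquad
\varphi=\big(V\otimes G(k)\big)\big(\mathcal C\otimes T(k)\big).
\end{equation}
Thus the Sudakov evolution starts at $k$ in \emph{both} hadrons. Below $k$ the
intrinsic pair evolves with single logarithms only \cite{BFLK,Gaunt}.

Introduce the evolution time $\eta=\int_{k^2}^{Q^2}a_\mu\,d\mu^2/\mu^2$. After the
azimuthal average, $a_k\,d^2y/(\pi y^2)$ becomes $d\eta$, and
\begin{equation}
\sigma^R=\int_{\eta(\nu)}d\eta\;e^{-\mathcal S}\psi,\qquad
\mathcal S=\int_{k^2}^{Q^2}\frac{d\mu^2}{\mu^2}\gamma_J\ln\frac{Q^2}{\mu^2},\qquad
\psi=H\,U\,e^{J(\ell+\rho/2)}\varphi .
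\label{sigma}
\end{equation}
$U$ is the ordered exponential of $\int_0^\eta\mathcal L\,d\eta'$. At one loop
$e^{-\mathcal S}=S_R^2(k,Q)$. The two form factors in (\ref{gpd}) therefore already
contain the double logarithms of all four ladders.

We need two regularity conditions of the usual kind. Fix a small $\eta_*>0$.
\begin{itemize}
\item[(A)] For $|\eta|\le\eta_*$, the function $\varphi$ is Lipschitz in the
$x_i'$, and it stays so when any fixed number of evolution kernels acts on $G$
and $T$. The kernels ${}^R\!P$ consist of $\delta(1-z)$, $1/(1-z)_+$ and locally
integrable terms. Like any plus distribution, $H$ is bounded on H\"older
continuous functions.
\item[(B)] The region $\eta>\eta_*$, where $e^{-\mathcal S}$ is below a fixed power
of $\Lambda/Q$, gives a power suppressed contribution. This is the ordinary
Sudakov suppression \cite{MA}, and it covers nonperturbative $k$.
\end{itemize}
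Remainders below are measured in units of the norms in (A). Neither condition
had to be assumed for (\ref{law}).

Appendix \ref{app:evol} shows that $\psi$ has a Taylor expansion
$\sum\psi_{mn}\eta^ma^n$ to any order, with coefficients bilinear in $G(Q)$ and
$T(Q)$. The coefficients with $n=0$ need only one-loop kernels. As a formal series,
\begin{equation}
\sum_m\psi_{m0}\,\eta^m=H^{(0)}e^{\eta\mathcal L(0)}
\Big[\big(V^{(0)}\otimes e^{-\eta P}G(Q)\big)\big(e^{-\eta P_4}T(Q)\big)\Big],
\end{equation}
where $P$ and $P_4$ are the singlet DGLAP kernel and the twist-four kernel of
\cite{BFLK}. In particular $B^R\equiv\psi_{00}$ is the Born term with no evolution.

Appendix \ref{app:laplace} then shows that for $R\ne1$
\begin{equation}
\sigma^R\sim\sum_{n\ge0}s_n^R\,a^{n+1/2}+\sum_{n\ge1}r_n^R(\nu)\,a^n,
\label{series}
\end{equation}
and that \emph{no $s_n^R$ depends on the value or the shape of the cutoff}. The
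first three terms are
\begin{align}
\sigma^R={}&\sqrt{\frac{\as}{8C_R}}\,\bigg\{B^R+a\Big[\psi_{01}-\frac K2B^R
+\frac{12\psi_{20}+6b\,\psi_{10}+b^2B^R}{24C_R}\Big]\bigg\}\nonumber\\
&+a\Big[\frac{3\psi_{10}+bB^R}{6C_R}+B^R\ln\frac{\nu^2}{Q^2}\Big]+O(a^2).
\label{main}
\end{align}
This holds pointwise in the $x_i$, for all parton types and polarizations.

The other terms of the scheme of \cite{DGS} cannot cancel the half-integer series.
\begin{itemize}
\item Single scattering, the twist-two $\times$ twist-four term and the double
counting subtractions are fixed order expressions. Their coefficients contain
integer powers of $a$ only. The twist-four term that overlaps with $\sigma^R$,
which is omitted in practice \cite{DP}, starts at order $a$.
\item The $1+1$ integrand has an extra factor $k^2=Q^2e^{-\ell}$. This confines
$\ell$ to values of order one, and the expansion again has integer powers only.
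\item In the non-singlet $2+2$ term, the region $\eta\le\eta_*$ covers a
transverse area smaller than $\Lambda^{-2}$ by a power of $\Lambda/Q$. The rest
is Sudakov suppressed as in (B).
\end{itemize}
In the usual counting, where $\eta$ is of order one, the singlet $1+2$ term is
of order $\as^0$ and its NLO correction is of order $\as$. Color correlations lie
between the two, provided that $B^R\ne0$. We turn to this condition next.

\subsection{Bose Symmetry and the Color of the Intrinsic Pair}\label{sec:bose}

Let both hard processes be gluon fusion into colorless states. Regard $T$ as a
Hermitian matrix in the color and polarization space of the two intrinsic
gluons, with rows for the amplitude and columns for its conjugate.

The amplitude for a gluon with color $e$ and linear polarization $l$ to split
into gluons $(r_1,i_1)$ and $(r_2,i_2)$ is the light-cone three gluon vertex,
\begin{equation}
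\frac{f^{er_1r_2}}{y^2}\Big[\delta^{i_1i_2}y^l-\frac{\delta^{i_2l}y^{i_1}}{z}
-\frac{\delta^{i_1l}y^{i_2}}{1-z}\Big],\qquad z=\frac{x_1}{x_1+x_2},
\label{vertex}
\end{equation}
up to a scalar factor. The hard amplitudes pass the colors $r_1,r_2$ unchanged
to the intrinsic gluons. Multiply the bracket by the hard amplitudes and by the
conjugate of this product, sum over $l$ and the final states, and average over
the direction of $y$. This gives a matrix $M\ge0$ in the polarization space of
the intrinsic pair. The Born terms depend on $T$ only through the color matrix
\begin{equation}
\tau=\Tr_{\rm pol}(MT).
\end{equation}

Let $P^\beta$ project the two gluons \emph{in the amplitude} on the
representation $\beta$, and let $w_\beta=\Tr(P^\beta\tau)/\Tr\tau$. We assume that
the singlet Born term $B^1\propto\Tr\tau$ is not zero. By (\ref{sigma}) it gives
the singlet rate per unit logarithm of the splitting scale,
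$d\sigma^1/d\ln\nu^2=aB^1+O(a^2)$. Appendix \ref{app:color} shows that $B^{10}=0$ and
\begin{equation}
B^R=B^1\sum_\beta w_\beta\,n_R(\beta),\qquad
1+n_8(\beta)+n_{27}(\beta)=8\,\delta_{\beta,8_a},
\label{born}
\end{equation}
with the numbers $n_R(\beta)$ of Table \ref{tab}. By (\ref{main}), the total color
correlated term is
\begin{equation}
\sigma^{\rm col}=\sqrt{\frac{\as}{8}}\,B^1\sum_\beta w_\beta\kappa_\beta+O(\as),
\qquad\kappa_\beta=\frac{n_8(\beta)}{\sqrt3}+\frac{n_{27}(\beta)}{\sqrt8}.
\label{total}
\end{equation}
For general momentum fractions an uncorrelated pair, $w_\beta=\dim\beta/64$, is
allowed. It gives $B^8=B^{27}=0$, which is the case assumed in \cite{BM}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cc}
$\beta$ & $1$ & $8_s$ & $27$ & $8_a$ & $10+\overline{10}$\\\hline
$n_8$ & $8$ & $4/5$ & $-8/15$ & $4$ & $-8/5$\\
$n_{27}$ & $-9$ & $-9/5$ & $-7/15$ & $3$ & $3/5$\\
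$\kappa_\beta$ & $1.437$ & $-0.175$ & $-0.473$ & $3.370$ & $-0.712$
\end{tabular}
\caption{Color weights for an intrinsic gluon pair in the representation
$\beta$. The first three representations are symmetric.\label{tab}}
\end{table}

Now let the final state consist of two identical spin-0 particles at equal
rapidity, for example two Higgs bosons. Then $x_1=x_2$ and $x_3=x_4$. Let $X_c$ and
$X_s$ exchange the colors and the polarizations of the two gluons. We use two
facts.
\begin{itemize}
\item In $T$ all four gluon fields lie on one light ray, with the same Wilson
line direction. The two fields in the amplitude commute, and for $x_3=x_4$ they
carry the same momentum. Hence $X_cX_sT=T$. Minimal subtraction respects this
symmetry, so it holds at every scale.
\item At $z=1/2$ the bracket in (\ref{vertex}) is symmetric in $i_1,i_2$. Both
hard amplitudes are the same $2\times2$ matrix in the gluon polarizations. Hence
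$MX_s=M$.
\end{itemize}
It follows that
\begin{equation}
X_c\tau=\Tr_{\rm pol}(MX_cT)=\Tr_{\rm pol}(MX_sT)=\tau .
\end{equation}
Since $P^\beta X_c=-P^\beta$ for antisymmetric $\beta$, we get $w_{8_a}=w_{10}=0$.
An uncorrelated pair is therefore impossible. Equation (\ref{born}) becomes
$B^1+B^8+B^{27}=0$, so at $k=Q$ the color correlations cancel the singlet Born term
completely. Inserting this in (\ref{main}) gives the sum rule
\begin{equation}
\sqrt3\,\sigma^8+\sqrt8\,\sigma^{27}=-\sqrt{\frac{\as}{8}}\,B^1+O(\as).
\label{sumrule}
\end{equation}
In particular $|\sigma^8|+|\sigma^{27}|\ge\sqrt{\as}\,|B^1|/8$ at leading order.
No model of the hadron has been used.

Suppose in addition that $T\ge0$, as its interpretation as a parton density
suggests. This is an extra assumption, because renormalized distributions can
violate positivity \cite{DGPP}. Then $w_1,w_{8_s},w_{27}$ are probabilities, and
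Table \ref{tab} gives at leading order
\begin{equation}
-\frac98\le\frac{\sigma^{27}}{\sqrt{\as}\,B^1}\le-\frac{7}{120},\qquad
\kappa_{27}\le\frac{\sigma^{\rm col}}{\sqrt{\as/8}\;B^1}\le\kappa_1 .
\label{bound}
\end{equation}
These bounds are the best that positivity and symmetry allow. They are attained
when $T$ is $P^1$ or $P^{27}$ times the projector on symmetric polarizations. The
total is negative whenever $w_1<0.108$.

If the gluons have no correlation other than Bose statistics, then
$T\propto1+X_cX_s$ and $(w_1,w_{8_s},w_{27})=(1,8,27)/36$. The octet Born term then
vanishes, and
\begin{equation}
\sigma^{\rm col}=-\frac{\sqrt{\as}}{8}\,B^1+O(\as).
\label{stat}
\end{equation}

\section{Numerics}\label{sec:num}

The numbers in this section are direct substitutions into the formulas above.
We take the parameters of \cite{BM}: $\Lambda=0.22$ GeV, $Q_0=0.7$ GeV, $n_f=3$
and $Q=50$ GeV. Then $\as=0.129$, and
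\begin{center}
\begin{tabular}{c|cccc}
$R$ & $\lambda$ & $\sqrt{\as/(8C_R)}$ & $I(\lambda,0)/b$ from (\ref{Iexp})
& $k_{\rm typ}$ from (\ref{ktyp})\\\hline
$8$ & $14.5$ & $0.073$ & $0.079$ & $16$ GeV\\
$27$ & $38.6$ & $0.045$ & $0.047$ & $25$ GeV
\end{tabular}
\end{center}
With the single logarithmic evolution switched off, the singlet integral is
$b^{-1}\ln(L_Q/L_{Q_0})=0.34$. Including $c_R$, the ratios to the singlet are
about $0.11$ for each octet and $-0.05$ for the 27-plet. This is the order of
magnitude found in \cite{BM}.

As a model estimate, normalize the direct term of $T\propto1+X_cX_s$ by the mean
field ansatz of \cite{BDFS,BM} and set all $x_i=x$. The exchange term multiplies
$B^1$ by $9/8$, the geometric factor relative to $2+2$ is $7/3$, and
$P_{gg}(1/2)=27/2$. Adding the mirror term, (\ref{stat}) gives at leading order
\begin{equation}
\frac{2\sigma^{\rm col}}{\sigma_{2+2}}
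=-\frac{567}{64}\sqrt{\as}\;\frac{G_g(2x)}{2x\,G_g(x)^2}.
\end{equation}
Corrections are of relative order $\sqrt{\as}$ and can be sizable at present
energies.

\section{Conclusion}\label{sec:concl}

Perturbative color correlations in DPS scale as $\sqrt{\as/(8C_R)}$ times the
unevolved splitting term. For the LLA distribution this follows from an exact
solution. For the $1+2$ cross section it is the first term of a cutoff
independent half-integer series. In symmetric production of two spin-0 particles,
Bose symmetry forces the intrinsic gluons to supply the color correlation that
this term needs. A DPS calculation that aims at NLO accuracy should therefore
include the non-singlet channels.

The cross section results take DPS factorization and conditions (A) and (B) as
given. The expansion is at fixed $x_i$ and is not uniform at very small or very
large $x$. Its $O(\as)$ term must be combined with a twist-four hard cross
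section that has not been computed, and $\psi_{01}$ needs the one-loop kernel
$\mathcal C$. Symmetry and positivity fix the sign of the 27-plet term but not that
of the sum over channels, which depends on the weights $w_\beta$.

\appendix

\section{The Integral over the Splitting Scale}\label{app:laplace}

The coupling obeys $da_k/d\eta=ba_k+O(a_k^2)$. Hence
$a_k/a=e^{b\eta}[1+O(a\eta)]$ is analytic near $\eta=a=0$. So is
$a\ell=\int_0^\eta d\eta'\,a/a_k$. From
$\mathcal S=\int_0^\eta d\eta'\,\ell\,\gamma_J/a_k$ we get
\begin{equation}
\mathcal S=\frac{C_R\eta^2}{a}\,h(\eta,a),\qquad
h=1-\frac{b\eta}{3}+\frac{b^2\eta^2}{12}+Ka+O(\eta^3,a\eta,a^2),
\end{equation}
with $h$ analytic. Choose $\eta_*$ so that $h\ge1/2$ for $|\eta|\le\eta_*$ and
small $a$. We split (\ref{sigma}) at $\eta=0$ and $\eta=\eta_*$. By (B), the part
above $\eta_*$ is smaller than any power of $a$.

\emph{The cutoff region.} Between $\eta(\nu)$ and $0$ the variable $\ell$ is
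bounded. At bounded $\ell$, the quantities $a_k$, $\eta$, $\mathcal S$ and $\psi$ have
expansions in integer powers of $a$. So does $\int d\ell\,a_ke^{-\mathcal S}\psi$, which
equals $aB^R\ln(\nu^2/Q^2)+O(a^2)$. The same argument applies to any smooth cutoff
that differs from a step function on a bounded range of $\ell$. No other part
depends on the cutoff, so the $s_n^R$ do not.

\emph{The main region.} For $0\le\eta\le\eta_*$ put $\epsilon=\sqrt{a/C_R}$ and
$\eta=\epsilon u$. The integral is
\begin{equation}
\epsilon\int_0^{\eta_*/\epsilon}du\;
e^{-u^2h(\epsilon u,\,C_R\epsilon^2)}\,\psi(\epsilon u,C_R\epsilon^2).
\end{equation}
Each $\epsilon$ derivative of the exponential is bounded by a polynomial in $u$
times $e^{-u^2/2}$. By Taylor's theorem and (\ref{taylor}), the integrand equals
$e^{-u^2}\sum_{n\le N}\epsilon^nq_n(u)$ with polynomials $q_n$, up to
$\epsilon^{N+1}$ times a polynomial times $e^{-u^2/2}$. Extending each term to
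$u=\infty$ costs an exponentially small error. This proves (\ref{series}). The
first polynomials are
\begin{align}
q_0&=B^R,\qquad q_1=\psi_{10}u+\frac b3B^Ru^3,\nonumber\\
q_2&=C_R\psi_{01}+\psi_{20}u^2+\frac b3\psi_{10}u^4
+B^R\Big(\frac{b^2u^6}{18}-\frac{b^2u^4}{12}-C_RKu^2\Big).
\end{align}
The integrals $\int_0^\infty u^ne^{-u^2}du$ equal $1/2$ for $n=1,3$. For
$n=0,2,4,6$ they equal $\sqrt\pi/2$ times $1,\frac12,\frac34,\frac{15}8$. Since
$\epsilon\sqrt\pi/2=\sqrt{\as/(8C_R)}$, we obtain (\ref{main}).

\emph{The function $I$.} With $t=e^{-v}$,
\begin{equation}
I(\lambda,p)=\int_0^{-\ln t_0}dv\;e^{pv-\lambda(v-1+e^{-v})}.
\end{equation}
By convexity, $v-1+e^{-v}\ge cv$ for $v\ge b\eta_*$, with some $c>0$. That range is
exponentially small in $\lambda$ for bounded $p$. In the remaining range, $I/b$ is
the integral just treated, with $v=b\eta$, $\lambda=2C_R/(ab^2)$, $K=0$ and
$\psi=e^{pb\eta}$. This gives (\ref{Iexp}).

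\section{Evolution near $z=1$}\label{app:evol}

The operator $\mathcal L$ is unbounded, and for negative color factors its
fundamental solution is not integrable at $z=1$ \cite{BM}. The expansion of $U$
therefore needs a proof. We use Ovsyannikov's method \cite{Ovs}, which is
insensitive to the sign of the color factors.

For $1/2\le\theta\le1$, let $E_\theta$ be the space of $\theta$-H\"older functions
of $\rho_i\ge0$ that vanish when some $x_i'\ge1$. Its norm $\|\cdot\|_\theta$ is
the supremum plus the H\"older seminorm. Write $z=e^{-r}$, and let $\Delta_r$ be
the difference operator for the shift $\rho_i\to\rho_i+r$. By (A), $\mathcal L$ is
a sum of bounded operators and of multiples of $\int_0^1dr\,\Delta_r/r$.

We have $|\Delta_rF|\le r^\theta\|F\|_\theta$. At two points a distance $d$ apart,
the values of $\Delta_rF$ differ by at most $2\min(r,d)^\theta\|F\|_\theta$. For
$\theta'<\theta$ it follows that
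$\|\Delta_rF\|_{\theta'}\le3r^{\theta-\theta'}\|F\|_\theta$. Integrating over $r$,
\begin{equation}
\|\mathcal LF\|_{\theta'}\le\frac{c}{\theta-\theta'}\,\|F\|_\theta ,
\end{equation}
with one constant $c$ for all small complex values of the coupling.

Divide the interval from $\theta=1$ to $\theta=1/2$ into $n$ equal steps. As a map
$E_1\to E_{1/2}$, the $n$-th term of the ordered exponential has norm at most
\begin{equation}
\frac{(2cn|\eta|)^n}{n!}\le(2ec|\eta|)^n .
\end{equation}
Take $\eta_*<1/(2ec)$. The series then converges uniformly, and $U$ is analytic in
$(\eta,a)$. The factor $e^{J(\ell+\rho/2)}$ is analytic as well, because
$J=O(a^2)$ and $a\ell$ is analytic.

Each $\eta$ derivative of $\varphi$ inserts an evolution kernel for $G$ or $T$, or
differentiates $a_k$. We apply Taylor's theorem in $\eta$, bound the remainder in
$E_1$ by (A), and order the coefficients by their explicit powers of $a$. Since
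$H$ is bounded on $E_{1/2}$, we find for every $N$
\begin{equation}
\psi=\sum_{m+2n\le N}\psi_{mn}\,\eta^ma^n+O\big((|\eta|+\sqrt a)^{N+1}\big).
\label{taylor}
\end{equation}

\section{Color Factors}\label{app:color}

Bars denote indices in the conjugate amplitude, and $10$ stands for
$10+\overline{10}$. As a map from $(r_2\bar r_2)$ to $(r_1\bar r_1)$, the tensor
$f^{er_1r_2}f^{e\bar r_1\bar r_2}$ is $-t^e\otimes t^e$, where $t^e$ are the adjoint
generators. Its eigenvalue on $R$ is $3-C_R/2$. Hence
\begin{equation}
P^{8_a}_{r_1r_2;\bar r_1\bar r_2}=\tfrac13f^{er_1r_2}f^{e\bar r_1\bar r_2}
=\sum_Rc_R\,P^R_{r_1\bar r_1;r_2\bar r_2},
\label{ff}
\end{equation}
with $c_R$ as in (\ref{cR}). Up to a factor common to all channels, $B^R$ is the
contraction of the term $R$ of this sum with $\tau$. Since $c_{10}=0$, we have
$B^{10}=0$.

Define the crossing matrix by
$P^R_{r_1\bar r_1;r_2\bar r_2}=\sum_\beta Z^{R\beta}P^\beta_{r_1r_2;\bar r_1\bar r_2}$.
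Completeness gives $Z^{1\beta}=1/8$. Renaming the indices in (\ref{ff}) gives
$Z^{8_a\beta}=1-C_\beta/6$. The symmetric octet row is given in \cite{DM} and
reproduced in Appendix E of \cite{BM}. In the order $\beta=(1,8_s,27,8_a,10)$,
\begin{equation}
Z^{8_a\beta}=\Big(1,\frac12,-\frac13,\frac12,0\Big),\qquad
Z^{8_s\beta}=\Big(1,-\frac3{10},\frac15,\frac12,-\frac25\Big).
\end{equation}
Each channel contributes $8c_R\sum_\beta Z^{R\beta}w_\beta$ times $B^1$. Adding the
two octets gives $n_8(\beta)=4(Z^{8_a\beta}+Z^{8_s\beta})$. Equation (\ref{ff})
states that $\sum_Rc_RZ^{R\beta}=\delta_{\beta,8_a}$. This is the second relation
in (\ref{born}), and it determines $n_{27}$.

\end{document}
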